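\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.0in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\df}{def}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}

\title[Balanced presentations of virtually nilpotent groups]{Balanced presentations of virtually nilpotent groups of large Hirsch length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hillman has asked whether there are good upper bounds for the deficiency of a virtually nilpotent group in terms of its Hirsch length. We show that there are none: the standard bound $\df(G)\leq 0$, which holds once the Hirsch length is at least $3$, is attained for arbitrarily large Hirsch lengths. For every prime $p\equiv 3 \pmod 4$ we give a presentation with three generators and three relations of a virtually nilpotent group of Hirsch length $p+1$. It follows that fundamental groups of rational homology $4$-spheres can have polynomial growth of arbitrarily large degree. With two more relations, every Hirsch length $h\geq 3$ is realized by a torsion-free nilpotent group.
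\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A group defined by few relations is expected to be large. The usual measure of this is the deficiency $\df(G)$, the maximum over all finite presentations of $G$ of the number of generators minus the number of relations. Baumslag and Pride \cite{BP} proved that a group of deficiency at least $2$ has a subgroup of finite index mapping onto a nonabelian free group. An amenable group of deficiency $1$ has cohomological dimension at most $2$, by results of Cheeger and Gromov \cite{CG} and Hillman \cite{Hil97}. A virtually nilpotent group $G$ of Hirsch length $h(G)\geq 3$ therefore satisfies
\begin{equation}\label{eq: standard bound}
\df(G)\leq 0.
\end{equation}
Equality holds exactly when $G$ has a \emph{balanced} presentation, one with as many relations as generators.

For nilpotent groups, this is a strong restriction. A version of the Golod--Shafarevich inequality, found in the work of Lubotzky \cite{Lub} and of Freedman, Hain, and Teichner \cite{FHT}, shows that the second Betti number of a finitely generated nilpotent group grows at least quadratically in the first. Hillman \cite{Hil22} showed that among torsion-free nilpotent groups with balanced presentations there is one of Hirsch length $4$ and none of Hirsch length $5$. He also constructed a group of Hirsch length $6$ that passes the homological test for having such a presentation. In \cite{Hil26} he studied balanced presentations of virtually solvable groups, and asked whether there are good upper bounds for the deficiency of a virtually nilpotent group in terms of its Hirsch length.

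In the first part of this paper we answer this question in the negative. No lower bound on the Hirsch length, however large, allows one to improve \eqref{eq: standard bound}. Let $p\equiv 3\pmod 4$ be a prime, put $m=(p-1)/2$, and let $r$ be an integer generating the group of nonzero squares modulo $p$. Since $-1$ is not a square, we may choose an integer $a\geq 2$ with $a(1+r)\equiv 1\pmod p$. Our main result is the following.

\begin{theorem}\label{thm: main}
With $p,m,a$ as above, the group
\begin{equation}\label{eq: main presentation}
G_p=\left\langle e,x,y \;\middle|\; e^{-1}x^{a}e=x^{1-a},\quad e^{-1}ye=y^{-1},\quad \left(e^{m}\,y\,x^{-a}\,y\,x^{a}\right)^2=x^p\right\rangle
\end{equation}
has a subgroup of finite index that is torsion-free and nilpotent of class $2$, with Hirsch length $p+1$ and first Betti number $p$. The abelianization of $G_p$ is finite, and $\df(G_p)=0$.
\end{theorem}

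For example, $p=7$, $r=4$, and $a=3$ give the group
\[
\left\langle e,x,y \;\middle|\; e^{-1}x^{3}e=x^{-2},\quad e^{-1}ye=y^{-1},\quad (e^{3}yx^{-3}yx^{3})^2=x^7\right\rangle,
\]
which is virtually nilpotent of Hirsch length $8$. We know of no earlier family of virtually nilpotent groups with balanced presentations and unbounded Hirsch length. Thickening the presentation complex gives a topological consequence.

\begin{corollary}\label{cor: spheres}
For every prime $p\equiv 3\pmod 4$ there is a closed smooth orientable $4$-manifold with the rational homology of $S^4$ whose fundamental group has polynomial growth of degree exactly $p+2$.
\end{corollary}

Two older ideas enter the proof. The first is that a group acting transitively on unordered pairs lets a single relation stand for a relation between every two of a large set of generators. The affine groups of $\F_p$ were used in this way by Guralnick, Kantor, Kassabov, and Lubotzky \cite{GKKL} to present alternating groups; see also \cite{BCLO}. The second is that two power relations can be replaced by one that equates the powers, provided the common value can be shown to be central. This is how Neumann \cite{Neu} and Campbell and Robertson \cite{CR} obtained balanced presentations of finite groups.

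To combine these ideas, we write a commutator relation as a square $u^2=1$, using an element that inverts all the generators of the nilpotent subgroup, and equate $u^2$ with $x^p$. The elements $e,x,u$ do not generate $G_p$, so the usual argument for centrality is not available. The exponents $a$ and $1-a$ are chosen so that these elements generate a subgroup of index $2$. We show that this is enough to force the normal closure of $x^p$ to be finite.

In the second part of the paper we consider all Hirsch lengths, and also nilpotent groups. Here a suitable choice of polynomials in Baumslag's construction of finitely presented metabelian groups \cite{Bau72}, \cite{Bau73} comes within $2$ of the bound \eqref{eq: standard bound}.

\begin{theorem}\label{thm: all lengths}
For every $h\geq 3$ there is a torsion-free nilpotent group of Hirsch length $h$ and class $h-2$ that has a presentation with three generators and five relations. For every even $h\geq 4$ there is a torsion-free virtually nilpotent group of Hirsch length $h$ that has a presentation with three generators and four relations.
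\end{theorem}

Let $D(h)$ be the largest deficiency of a finitely generated virtually nilpotent group of Hirsch length $h$. This is the best possible bound of the kind Hillman asks for.

\begin{corollary}\label{cor: D}
For every $h\geq 3$ we have $-2\leq D(h)\leq 0$. Moreover, $D(h)\geq -1$ if $h$ is even, and $D(h)=0$ if $h-1$ is a prime congruent to $3$ modulo $4$. In particular,
\[
\limsup_{h\to\infty}D(h)=0.
\]
\end{corollary}

We do not determine the exact value of $D(h)$ for the remaining $h$. Nor do we decide whether \emph{nilpotent} groups with balanced presentations have bounded Hirsch length, since the groups $G_p$ are only virtually nilpotent. Proposition \ref{prop: index} shows that when the first Betti number of the nilpotent subgroup is large, as it is here, its index must be large as well.

\subsection*{Outline of the paper}
Section \ref{sec: notation} fixes notation. In Section \ref{sec: kernel} we prove that the normal closure of $x^p$ in $G_p$ is finite. In Section \ref{sec: quotient} we identify the quotient by this subgroup, and deduce Theorem \ref{thm: main} and Corollary \ref{cor: spheres}. Theorem \ref{thm: all lengths} is proved in Section \ref{sec: metabelian}. Section \ref{sec: upper} contains the upper bounds and the proof of Corollary \ref{cor: D}.

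\section{Notation}\label{sec: notation}

We write $g^k=k^{-1}gk$ and $[g,k]=g^{-1}k^{-1}gk$ for elements $g,k$ of a group, and groups act on the right. The Hirsch length $h(G)$ of a virtually polycyclic group is the number of infinite factors in a subnormal series with finite or cyclic factors. It is unchanged on passing to a subgroup of finite index or to the quotient by a finite normal subgroup. A group is finite-by-nilpotent if it has a finite normal subgroup with nilpotent quotient. We write $b_i$ for the $i$th rational Betti number of a group or a space.

In Sections \ref{sec: kernel} and \ref{sec: quotient}, the integers $p,m,r,a$ are as in Theorem \ref{thm: main}. The dependence of $G_p$ on $r$ and $a$ is suppressed. Note that $m$ is odd, that $r$ has order $m$ modulo $p$, and that
\begin{equation}\label{eq: a and r}
p\nmid a,\qquad 1-a\equiv ra \pmod p.
\end{equation}
The Legendre symbol modulo $p$ is denoted by $\lambda$, so $\lambda(0)=0$ and $\lambda(-1)=-1$. In $G_p$ and its quotients we set
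\begin{equation}
y_i:=x^{-i}yx^{i}\quad (i\in\Z),\qquad v:=y_0y_a,\qquad u:=e^mv.
\end{equation}
Thus $y_i^x=y_{i+1}$, and the last relation of \eqref{eq: main presentation} reads $u^2=x^p$.

\section{\texorpdfstring{The normal closure of $x^p$}{The normal closure of x to the p}}\label{sec: kernel}

This section shows that the relation $u^2=x^p$ has the same effect as the two relations $u^2=1$ and $x^p=1$, up to a finite normal subgroup.

\begin{proposition}\label{prop: finite kernel}
The normal closure $Z$ of $x^p$ in $G_p$ is finite.
\end{proposition}

We deduce this from a criterion that applies to any group.

\begin{lemma}\label{lem: criterion}
Let $a,b$ be coprime nonzero integers with $|a|\neq|b|$, and let $n\geq 1$. Let $e,x,u$ be elements of a group $G$ such that $e^{-1}x^ae=x^b$ and $u$ commutes with $x^n$. Put $H=\langle e,x,u\rangle$, and suppose that
\begin{enumerate}
\item $H$ has finite index in $G$, and
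\item every homomorphism from $H$ to a torsion-free abelian group that kills $x$ and $u$ also kills $e$.
\end{enumerate}
Then $x$ has finite order, and the normal closure of $x^n$ in $G$ is finite.
\end{lemma}

\begin{proof}
Suppose that $x$ has infinite order. Let $C$ be the set of $g\in G$ such that $g^{-1}x^ig=x^j$ for some nonzero integers $i,j$. If also $g^{-1}x^{i'}g=x^{j'}$, then $x^{ji'}=x^{j'i}$, so the number $\Delta(g)=|j/i|$ depends only on $g$. Moreover, $g^{-1}x^ig=x^j$ and $k^{-1}x^{s}k=x^{t}$ imply $(gk)^{-1}x^{is}(gk)=x^{jt}$. Hence $C$ is a subgroup and $\Delta\colon C\to\Q_{>0}^\times$ is a homomorphism. The elements $e,x,u$ lie in $C$, with
\[
\Delta(x)=\Delta(u)=1,\qquad \Delta(e)=|b/a|\neq 1.
\]
This contradicts (2).

So $x$ has finite order, say $d$. The conjugate elements $x^a$ and $x^b$ have the same order, which means that $\gcd(d,a)=\gcd(d,b)$. This common value divides $\gcd(a,b)=1$. Thus $x^a$ and $x^b$ both generate $\langle x\rangle$, and $e$ normalizes $\langle x\rangle$. It then normalizes the characteristic subgroup $\langle x^n\rangle$. Since $x$ and $u$ centralize this subgroup, all of $H$ normalizes it.

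By (1), the finite group $\langle x^n\rangle$ has only finitely many conjugates in $G$. Their union is a finite set of elements of finite order that is closed under conjugation. Such a set generates a finite group, by Dietzmann's lemma \cite[14.5.7]{Rob}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop: finite kernel}]
We apply Lemma \ref{lem: criterion} with $b=1-a$ and $n=p$. The conditions on $a$ and $b$ hold because $a\geq 2$, and $u$ commutes with $u^2=x^p$. It remains to check (1) and (2) for
\[
H=\langle e,x,u\rangle=\langle e,x,v\rangle.
\]

The first two relations of \eqref{eq: main presentation} give $y_0^e=y_0^{-1}$ and $y_a^e=y_{1-a}^{-1}$, and so
\[
(v^e)^{-1}=y_{1-a}\,y_0.
\]
Conjugating $v$ and $(v^e)^{-1}$ by powers of $x$, we see that $H$ contains
\begin{equation}\label{eq: two products}
y_i\,y_{i+a}\qquad\text{and}\qquad y_i\,y_{i+a-1}\qquad\text{for all } i\in\Z.
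\end{equation}
It therefore contains
\begin{equation}\label{eq: differences}
(y_i\,y_{i+a-1})^{-1}(y_i\,y_{i+a})=y_{i+a-1}^{-1}\,y_{i+a}\qquad\text{for all } i\in\Z.
\end{equation}
By telescoping, $y_i^{-1}y_j\in H$ for all $i,j$. Then also $y_iy_j=(y_iy_{i+a})(y_{i+a}^{-1}y_j)\in H$ for all $i,j$, and in particular $y^2\in H$. Next,
\[
x^y=x\,y_1^{-1}y_0,\qquad e^y=e\,y^2,\qquad v^y=y_a\,y_0
\]
all lie in $H$. Thus $H^y\subseteq H$, and conjugating once more gives $H=H^{y^2}\subseteq H^y$. So $y$ normalizes $H$. As $G_p=\langle H,y\rangle$ and $y^2\in H$, the index of $H$ is at most $2$. This proves (1).

Now let $\varphi$ be a homomorphism from $H$ to a torsion-free abelian group, written additively, with $\varphi(x)=\varphi(u)=0$. The two elements in \eqref{eq: two products} are conjugate in $H$ to $v$ and $v^{-1}$, respectively. By \eqref{eq: differences}, we get $\varphi(y_j^{-1}y_{j+1})=2\varphi(v)$ for all $j$, and hence
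\[
\varphi(y_0^{-1}y_a)=2a\,\varphi(v).
\]
We also have $\varphi(y^2)=0$, since $e$ inverts $y^2$. Applying $\varphi$ to $v=y^2\cdot y_0^{-1}y_a$ gives $(2a-1)\varphi(v)=0$, so $\varphi(v)=0$. Finally $m\varphi(e)=\varphi(u)-\varphi(v)=0$, so $\varphi(e)=0$. This proves (2).
\end{proof}

\section{\texorpdfstring{Structure of $G_p/Z$}{Structure of the quotient}}\label{sec: quotient}

We now describe the group $\overline{G}:=G_p/Z$. In the presence of $x^p=1$, the first relation of \eqref{eq: main presentation} is equivalent to $x^e=x^r$, by \eqref{eq: a and r}. Therefore
\begin{equation}\label{eq: quotient presentation}
\overline{G}=\left\langle e,x,y\;\middle|\; x^p=1,\quad x^e=x^r,\quad y^e=y^{-1},\quad u^2=1\right\rangle.
\end{equation}
In this group $y_i$ depends only on $i\in\F_p$. We put $\zeta:=e^{2m}$, and let $N$ be the subgroup generated by $\zeta$ and the $y_i$.

\begin{proposition}\label{prop: quotient}
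The subgroup $N$ is normal of index $p(p-1)$ in $\overline{G}$. The element $\zeta$ is central of infinite order, $[N,N]=\langle\zeta\rangle$, and $N/\langle\zeta\rangle\cong\Z^p$.
\end{proposition}

\begin{proof}
We first record some consequences of the first three relations of \eqref{eq: quotient presentation} alone. They give
\begin{equation}\label{eq: action}
y_i^x=y_{i+1},\qquad y_i^e=y_{ri}^{-1}.
\end{equation}
Since $r^m\equiv 1\pmod p$ and $m$ is odd, $e^m$ commutes with $x$ and inverts every $y_i$. It follows that $\zeta$ is central, and that
\begin{equation}\label{eq: square is commutator}
u^2=e^{2m}\,(y_0y_a)^{e^m}\,y_0y_a=\zeta\,y_0^{-1}y_a^{-1}y_0y_a=\zeta\,[y_0,y_a].
\end{equation}

The fourth relation thus says that $[y_0,y_a]=\zeta^{-1}$. By \eqref{eq: action}, conjugation by $e^2$ sends $y_i$ to $y_{r^2i}$, and $r^2$ generates the nonzero squares because $m$ is odd. Conjugating by powers of $e^2$ and then of $x$, we obtain $[y_i,y_j]=\zeta^{-1}$ whenever $a(j-i)$ is a nonzero square. For $i\neq j$, exactly one of $a(j-i)$ and $a(i-j)$ is a square. Hence
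\begin{equation}\label{eq: Paley}
[y_i,y_j]=\zeta^{-\lambda(a(j-i))}\qquad\text{for all } i,j\in\F_p.
\end{equation}
So $[N,N]=\langle\zeta\rangle$, and $N/\langle\zeta\rangle$ is an abelian group generated by the $p$ elements $y_i$. By \eqref{eq: action}, $N$ is normal. It is the normal closure of $y$ and $\zeta$, so $\overline{G}/N$ is isomorphic to
\[
A=\left\langle E,X\;\middle|\; X^p=E^{2m}=1,\quad X^E=X^r\right\rangle,
\]
a group of order $2mp=p(p-1)$.

To show that there is no further collapse, we map $\overline{G}$ to an explicit group. Let $V$ be the rational vector space with basis $(\varepsilon_i)_{i\in\F_p}$, and define a bilinear form by
\[
\omega(\varepsilon_i,\varepsilon_j)=\lambda(a(j-i)).
\]
It is alternating, since $\lambda(-1)=-1$. Let $\mathcal{H}$ be the set $V\times\Q$ with the group law
\[
(w,s)(w',s')=\left(w+w',\; s+s'+\tfrac12\omega(w,w')\right).
\]
Then $(w,s)^{-1}=(-w,-s)$ and $[(w,s),(w',s')]=(0,\omega(w,w'))$. The formulas
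\[
\varepsilon_i^X=\varepsilon_{i+1},\qquad \varepsilon_i^E=-\varepsilon_{ri}
\]
define an action of $A$ on $V$, and this action preserves $\omega$ because $r$ is a square. Thus $A$ acts on $\mathcal{H}$ through the first coordinate, and the elements $(0,s)$ are central in $\mathcal{H}\rtimes A$. Consider the assignment
\[
x\mapsto X,\qquad y\mapsto(\varepsilon_0,0),\qquad e\mapsto E\cdot\left(0,-\tfrac{1}{2m}\right).
\]
It respects the first three relations of \eqref{eq: quotient presentation}, and sends $y_i$ to $(\varepsilon_i,0)$ and $\zeta$ to $(0,-1)$. Since $\omega(\varepsilon_0,\varepsilon_a)=\lambda(a^2)=1$, it also respects the fourth, by \eqref{eq: square is commutator}. We obtain a homomorphism $\overline{G}\to\mathcal{H}\rtimes A$. The image of $\zeta$ has infinite order, and the induced map $N/\langle\zeta\rangle\to V$ sends the $y_i$ to a basis. This completes the proof.
\end{proof}

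\begin{proof}[Proof of Theorem \ref{thm: main}]
By Proposition \ref{prop: quotient}, $N$ is torsion-free and nilpotent of class $2$, with $h(N)=p+1$ and $b_1(N)=p$. Every subgroup of finite index in $N$ has these properties too.

Let $U$ be the preimage of $N$ in $G_p$. Since $Z$ is finite by Proposition \ref{prop: finite kernel}, its centralizer $C_U(Z)$ has finite index in $G_p$. This centralizer is a central extension of a subgroup of $N$, so it is a finitely generated nilpotent group. It therefore has a torsion-free subgroup $U_0$ of finite index. Now $U_0\cap Z=1$, so $U_0$ is isomorphic to a subgroup of finite index in $N$. This is the required subgroup.

In additive notation, the abelianization of $G_p$ has the relations
\[
(2a-1)x=0,\qquad 2y=0,\qquad 2me+4y=px,
\]
so it is finite. A presentation with more generators than relations defines a group with infinite abelianization. Thus $\df(G_p)\leq 0$, and \eqref{eq: main presentation} gives equality.
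\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: spheres}]
Let $W$ be a smooth orientable $5$-dimensional handlebody with one $0$-handle, three $1$-handles, and three $2$-handles attached along the relators of \eqref{eq: main presentation}. Its boundary $M$ is a closed orientable $4$-manifold with $\pi_1(M)\cong G_p$ and $\chi(M)=2\chi(W)=2$. As $G_p$ has finite abelianization, $b_1(M)=b_3(M)=0$, and hence $b_2(M)=0$. By the formula of Bass and Guivarc'h \cite{Bas}, \cite{Gui}, the degree of growth of a finitely generated nilpotent group is $\sum_j j\rho_j$, where $\rho_j$ is the rank of its $j$th lower central factor. For $U_0$, and so for $G_p$, this degree is $p+2$.
\end{proof}

\begin{remark}
Adding the relation $e^{2m}=1$ to \eqref{eq: main presentation} gives a virtually abelian group of Hirsch length $p$ with three generators and four relations. This group has no balanced presentation. Indeed its first Betti number is $0$, while the $A$-invariant form $\omega$ shows that its second Betti number is positive.
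\end{remark}

\section{Presentations for every Hirsch length}\label{sec: metabelian}

In this section we prove Theorem \ref{thm: all lengths}. The induction in the next proposition is due to Baumslag \cite{Bau72}, \cite{Bau73}. We give the argument in full because we need the exact number of relations.

Let $f,g\in\Z[T]$ be monic polynomials of positive degree with constant terms $\pm1$. Put $R=\Z[T]/(g)$, so that $T$ is a unit of $R$, and assume that $f$ is also a unit of $R$. Let
\[
M(f,g):=R\rtimes\Z^2,
\]
where the two basis elements $t$ and $s$ of $\Z^2$ act as multiplication by $T$ and $f$, respectively. This is a torsion-free polycyclic group of Hirsch length $\deg g+2$.

\begin{proposition}\label{prop: Baumslag}
The group $M(f,g)$ has a presentation with three generators and $\deg f+3$ relations.
\end{proposition}

\begin{proof}
Let $\delta=\deg f$. In the free group on $c,s,t$, put $c_i=t^{-i}ct^i$. For a polynomial $q=\sum q_iT^i$, write $c^{(q)}$ for the word $c_0^{q_0}c_1^{q_1}\cdots$. Define
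\[
P=\left\langle c,s,t\;\middle|\; [s,t]=1,\quad c^s=c^{(f)},\quad c^{(g)}=1,\quad [c_0,c_j]=1 \ \ (1\leq j\leq\delta)\right\rangle.
\]
Sending $c$ to $1\in R$, and $s,t$ to the elements of the same name, defines a surjection $\pi\colon P\to M(f,g)$.

We claim that the $c_i$ commute in $P$. Suppose that $c_i$ and $c_j$ commute whenever $|i-j|\leq n$, where $n\geq\delta$. This holds for $n=\delta$. Put $l=n+1-\delta$, so that $1\leq l\leq n$. Since $c_0$ and $c_l$ commute, so do their conjugates by $s$. These conjugates have the form
\[
c_0^s=c_0^{\pm1}\,w,\qquad c_l^s=w'\,c_{n+1},\qquad\text{with } w,w'\in\langle c_1,\dots,c_n\rangle.
\]
Each of $c_1,\dots,c_n$ commutes with all of $c_0,\dots,c_{n+1}$. Hence $c_0$ commutes with $c_{n+1}$, and conjugating by powers of $t$ completes the induction.

Thus $B=\langle c_i: i\in\Z\rangle$ is abelian. With $T$ acting as conjugation by $t$, it is a $\Z[T^{\pm1}]$-module generated by $c$ and killed by $g$. So there is a surjection $R\to B$. Its composite with $\pi$ is the identity of $R$, and hence $\pi$ is injective on $B$. As $f$ is a unit of $R$, we have $B^s=fB=B$, so $B$ is normal in $P$. Every element of $P$ can therefore be written as $\beta s^it^j$ with $\beta\in B$ and $i,j\in\Z$. It follows that $\pi$ is injective.
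\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: all lengths}]
For the first statement, take
\[
f=1-T+T^2,\qquad g=(T-1)^{h-2}.
\]
The element $T-1$ is nilpotent in $R$ and $f\equiv 1\pmod{T-1}$, so $f$ is a unit. For $j\geq 1$, the $(j+1)$st term of the lower central series of $M(f,g)$ is $(T-1)^jR$. Hence $M(f,g)$ is nilpotent of class $h-2$. It has Hirsch length $h$, and Proposition \ref{prop: Baumslag} gives a presentation with five relations.

For the second statement, write $h=2k+2$ and take
\[
f=1+T,\qquad g=(1+T+T^2)^k.
\]
Modulo the nilpotent element $1+T+T^2$ we have $f\equiv -T^2$ and $T^3\equiv f^6\equiv 1$. So $f$ is a unit, and the subgroup $R\rtimes\langle t^3,s^6\rangle$, which has finite index, is nilpotent. The Hirsch length is $2k+2$, and Proposition \ref{prop: Baumslag} gives a presentation with four relations.
\end{proof}

\section{Upper bounds for the deficiency}\label{sec: upper}

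We finish by comparing our examples with the available upper bounds.

\begin{proof}[Proof of Corollary \ref{cor: D}]
The lower bounds are Theorems \ref{thm: main} and \ref{thm: all lengths}, and there are infinitely many primes congruent to $3$ modulo $4$. For the upper bound, let $G$ be a finitely generated virtually nilpotent group with $h(G)\geq 3$. Being infinite and amenable, $G$ has vanishing first $L^2$-Betti number \cite{CG}. A finitely presented group with this property has deficiency at most $1$, and in the case of equality it is the fundamental group of an aspherical $2$-complex \cite{Hil97}. But $G$ contains a torsion-free nilpotent subgroup of cohomological dimension $h(G)\geq 3$. Hence $\df(G)\leq 0$.
\end{proof}

A useful bound does exist if the Hirsch length is replaced by the first Betti number of a nilpotent subgroup, and the index of that subgroup is taken into account. It is a direct consequence of the inequality
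\begin{equation}\label{eq: GS}
b_2(L)\geq\frac{b_1(L)^2}{4},
\end{equation}
valid for every finitely generated nilpotent group $L$ with $b_1(L)\geq 2$; see \cite{Lub}, \cite{FHT}.

\begin{proposition}\label{prop: index}
Let $G$ be a finitely generated group with a finite-by-nilpotent subgroup $U$ of finite index $n$, and suppose that $\beta=b_1(U)\geq 2$. Then
\begin{equation}
\df(G)\leq 1-\frac{(\beta-2)^2}{4n}.
\end{equation}
\end{proposition}

\begin{proof}
Let $Y$ be the $2$-complex of a presentation realizing $\df(G)$, and let $Y_U$ be the cover corresponding to $U$. The map $H_2(Y_U;\Q)\to H_2(U;\Q)$ is surjective, and $U$ has the same rational homology as its quotient by a finite normal subgroup. By \eqref{eq: GS},
\[
n\,(1-\df(G))=\chi(Y_U)=1-\beta+b_2(Y_U)\geq 1-\beta+\frac{\beta^2}{4}=\frac{(\beta-2)^2}{4}.\qedhere
\]
\end{proof}

\begin{remark}
For a group with a balanced presentation, Proposition \ref{prop: index} says that $n\geq(\beta-2)^2/4$. The preimage of $N$ in $G_p$ has $\beta=p$ and $n=p(p-1)$. So the quadratic order of growth in this bound is best possible.
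\end{remark}

\end{document}
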